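\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ot}{\otimes}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Noncommutative root systems for Hopf algebras having a dense big cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach roots, coroots and a Weyl group $W$ to a compact quantum group with a regular torus, whose weight group $\Lambda$ need not be commutative. The coroots form an integral $1$-cocycle on $\Lambda$. When the big cell defined by the simple roots is dense and the root system is arboreal, we prove that the highest weights are exactly the weights that are nonnegative on the positive coroots, that the Grothendieck ring is $\Z[\Lambda]^W$, and that the irreducible characters are ordered products of Weyl characters. For this class, this answers a question of Bichon and Riche. If moreover $\Lambda$ is free, the Hopf algebra embeds in a free product of algebras $\mathcal O(\mathrm{SU}_\mu(2))$ and a group algebra.
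\end{abstract}

\maketitle

\section*{Introduction}

The representation theory of a compact connected Lie group can be read from the roots and coroots attached to the character group $\Lambda$ of a maximal torus. The highest weights are the $\lambda\in\Lambda$ with $\langle\lambda,\alpha^\vee\rangle\geq0$ for all positive roots $\alpha$, the characters are given by Weyl's formula, and they form a basis of $\Z[\Lambda]^W$.

Building on work of Parshall and Wang \cite{pw}, Bichon and Riche \cite{br} extended part of this picture to Hopf algebras having a dense big cell. The simple comodules are then indexed by a submonoid $\Lambda_+$ of a group $\Lambda$. This group can be far from commutative: for their main example, the universal cosovereign Hopf algebra $H(q)$, it is free of rank two. However, $\Lambda_+$ is only defined by the nonvanishing of induced comodules. They pointed out the lack of a combinatorial criterion for a weight to lie in $\Lambda_+$, and suggested that a theory of noncommutative root systems, based on further axioms, would be needed \cite[Introduction and \S2.2]{br}.

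In this paper we construct such a theory for compact quantum groups. The basic axiom is that the torus is the centralizer of a one-parameter subgroup. From this alone we obtain a conjugation-invariant set of roots $\Phi\subset\Lambda$ and coroots $c_\alpha:\Lambda\to\Z$. The coroots are in general not homomorphisms, but they satisfy
\[
c_\alpha(\alpha)=2,\qquad c_\alpha(\lambda\mu)=c_\alpha(\lambda)+c_{\lambda^{-1}\alpha\lambda}(\mu).
\]
The reflections $\lambda\mapsto\alpha^{-c_\alpha(\lambda)}\lambda$ generate a group $W$ of permutations of $\Lambda$, which preserves all characters.

Our main result (Theorem \ref{main}) concerns root systems that we call arboreal. If $\Lambda$ is a free product of torsion-free abelian groups, or is torsion-free hyperbolic, this just means that noncommuting roots are orthogonal. Assuming that the big cell defined by the simple roots is dense, we prove that
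\[
\Lambda_+=\{\lambda\in\Lambda\mid c_\alpha(\lambda)\geq0\ \text{for all }\alpha>0\},\qquad K(H)\simeq\Z[\Lambda]^W,
\]
and we compute all irreducible characters. No presentation, braiding or growth condition is assumed. The proof first extracts a tree from the root system. It then cuts each simple comodule into tensor factors along a geodesic, and finally derives the Drinfeld--Jimbo relations on each factor from the density of the big cell.

The simple comodules of $H(q)$ and its relatives were determined in \cite{ba,bi,chi,br}, and those of noncommutative $\mathrm{GL}_2$ in \cite{rv}, starting in each case from a presentation. Theorem \ref{embed} below shows that Bichon's embedding of $H(q)$ in a free product \cite{bi} has an analogue for every member of our class with free weight group. Noncommutative tori of compact quantum groups were studied by Banica and Patri \cite{bp}, and derivations at the counit by Franz, Freslon and Skalski \cite{ffs}. The abstract characterizations of quantized enveloping algebras in \cite{ro,as,la} lead to commutative root lattices, as do the root systems of Nichols algebras \cite{ahs}. The construction of our tree is an exact version of the projection complexes of Bestvina, Bromberg and Fujiwara \cite{bbf}.

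We do not settle the question for all Hopf algebras having a dense big cell. Compactness excludes the non-cosemisimple examples of \cite{br}, and we do not know whether the two formulas above hold for root systems that are not arboreal. Our class contains the $q$-deformed compact connected Lie groups, the algebras $H(q)$ with $q>0$, all group algebras, and all their free products.

After some preliminaries in Section 1, we give the definitions and main statements in Section 2. The root system is constructed in Section 3 and the tree in Section 4. In Section 5 we factor the simple comodules, and in Section 6 we finish the proof of the main theorem. Section 7 treats examples and free products. Section 8 contains an isomorphism theorem and the embedding theorem.

\section{Preliminaries}

\subsection{Compact Hopf algebras}
Throughout, $H$ is a compact Hopf algebra, that is, a complex Hopf $*$-algebra spanned by the coefficients of unitary comodules; see \cite[Chapter 11]{ks}. Comodules are right comodules and finite-dimensional, and $K(H)$ is their Grothendieck ring. The dual $H^*$ is a $*$-algebra, which acts on every unitary comodule by a $*$-representation.

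We denote by $f$ the Woronowicz character. It acts on unitary comodules by positive invertible operators, and it implements $S^2$ by conjugation. We normalize it so that, besides the usual maps $V^*\ot V\to\C$ and $\C\to V\ot V^*$, the following are colinear:
\begin{equation}\label{pivot}
V\ot V^*\to\C,\ v\ot\varphi\mapsto\varphi(fv),\qquad \C\to V^*\ot V,\ 1\mapsto\textstyle\sum v^i\ot f^{-1}v_i .
\end{equation}

\subsection{Regular tori}
Let $p:H\to\C\Lambda$ be a surjective Hopf $*$-algebra map onto a group algebra. Every comodule has an orthogonal weight decomposition $V=\bigoplus V_\lambda$ and a character $\mathrm{ch}\,V\in\Z[\Lambda]$. Every $\lambda\in\Lambda$ is a weight of some comodule. Let $h:\Lambda\to\R$ be a homomorphism, which we call the height.

\begin{definition}
The pair $(p,h)$ is a \textbf{regular torus} if the ideal $\ker p$ is generated by the matrix coefficients between weight vectors of different heights.
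\end{definition}

This says that the torus is the centralizer of the one-parameter subgroup $e^{ith}$. We fix a regular torus from now on.

The linear form acting on $V_\lambda$ by $h(\lambda)$ is an $\varepsilon$-derivation. Composition with $S$ changes its sign, so it is $S^2$-invariant and commutes with $f$. Hence $f$ vanishes on the generators of $\ker p$, and we may regard $f$ as a homomorphism $\Lambda\to\R_{>0}$.

\subsection{Quantized enveloping algebras}\label{DJ}
Let $(a_{ij})$ be a Cartan matrix of finite type, and let $q_i>0$ satisfy $q_i^{a_{ij}}=q_j^{a_{ji}}$. Consider a finite-dimensional space graded by the weight lattice, with operators $e_i,f_i$ of degrees plus and minus the simple roots. Assume that $[e_i,f_j]=0$ for $i\neq j$, and that $[e_i,f_i]$ acts on weights with $i$-th coordinate $n$ by $(q_i^{n/2}-q_i^{-n/2})/(q_i^{1/2}-q_i^{-1/2})$, or by $n$ if $q_i=1$. The Serre relations then hold automatically. Such modules are completely reducible, and the simple ones are determined by their highest weights and have the classical characters \cite{jan}.

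We also use the following consequence of the fact that a faithful self-dual representation of a compact group generates its representation category. Let $\chi$ be an irreducible character whose highest weight is nonzero on each component of the Dynkin diagram. Then every irreducible character in the same class modulo the root lattice occurs in some $(\chi\bar\chi)^n\chi$.

\section{Roots and dense big cells}

\subsection{Roots}
We write $\alpha^g=g^{-1}\alpha g$.

\begin{definition}
A \textbf{root vector} of degree $\alpha\in\Lambda$ is an element $E\in H^*$ such that $EV_\lambda\subset V_{\alpha\lambda}$ for all $V$ and $\lambda$, and for which there are elements $g\cdot E\in H^*$ $(g\in\Lambda)$ with $1\cdot E=E$ and
\begin{equation}\label{leib}
(g\cdot E)(v\ot w)=(g\cdot E)v\ot w+v\ot(\lambda^{-1}g\cdot E)w
\end{equation}
for all comodules $V,V'$ and all $v\in V_\lambda$, $w\in V'$. The root vectors of degree $\alpha$ form a vector space $\g_\alpha$. The set of \textbf{roots} is $\Phi=\{\alpha\neq1\mid\g_\alpha\neq0\}$.
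\end{definition}

By \eqref{leib}, $g\cdot E$ is determined by $E$ and lies in $\g_{g\alpha g^{-1}}$, and this defines an action of $\Lambda$. Taking adjoints gives $E^*\in\g_{\alpha^{-1}}$ and $g\cdot E^*=(g\cdot E)^*$. Applying \eqref{leib} to the evaluation map gives
\begin{equation}\label{dual}
E\varphi=-\varphi\circ(\mu\cdot E)\qquad\text{for }\varphi\in(V_\mu)^*=(V^*)_{\mu^{-1}}.
\end{equation}
Put $q_\alpha=f(\alpha)$ and $[n]_\alpha=(1-q_\alpha^{-n})/(1-q_\alpha^{-1})$, with $[n]_\alpha=n$ if $q_\alpha=1$.

\begin{theorem}\label{roots}
Let $H$ be a compact Hopf algebra with a regular torus.
\begin{enumerate}
\item For $\alpha\in\Phi$ we have $h(\alpha)\neq0$ and $\dim\g_\alpha=1$. There are a unique function $c_\alpha:\Lambda\to\Z$ with $c_\alpha(\alpha)=2$ and a generator $E_\alpha$ of $\g_\alpha$ such that, with $F_\alpha=E_\alpha^*$,
\[
E_\alpha F_\alpha-q_\alpha F_\alpha E_\alpha=[c_\alpha(\lambda)]_\alpha\quad\text{on every }V_\lambda .
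\]
\item We have $c_{\alpha^{-1}}=-c_\alpha$ and $c_\alpha(\lambda\mu)=c_\alpha(\lambda)+c_{\alpha^\lambda}(\mu)$. For each $\lambda$, only finitely many $c_\alpha(\lambda)$ are nonzero.
\item The involutions $s_\alpha(\lambda)=\alpha^{-c_\alpha(\lambda)}\lambda$ generate a group $W$ of permutations of $\Lambda$ which has finite orbits and fixes every character.
\end{enumerate}
\end{theorem}

A root is \textbf{positive} if its height is positive. It is \textbf{simple} if moreover it is not a product of two or more positive roots. We denote by $\Pi$ the set of simple roots. We call $\lambda$ \textbf{dominant} if $c_\alpha(\lambda)\geq0$ for all positive roots $\alpha$. (In \cite{br} this word refers to the elements of $\Lambda_+$; we want to show that the two notions agree.)

\subsection{The big cell}
Let $U^+\subset H^*$ be the algebra generated by the forms that factor through $p$ and by the $E_\alpha$ with $\alpha\in\Pi$, and let $U^-=(U^+)^*$. By \eqref{leib}, $B=H/(U^-)^\perp$ and $B'=H/(U^+)^\perp$ are bialgebras. Ordering weight bases by height makes their multiplicative matrices triangular. So they are pointed Hopf algebras, with group of group-likes $\Lambda$.

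We say that \textbf{the big cell is dense} if $(B,B',\Lambda)$ is a dense big cell in the sense of \cite{br}, that is, if the map $\theta:H\to B\ot B'$ induced by the comultiplication is injective. A vector is called \textbf{primitive} if it is killed by all $E_\alpha$ with $\alpha\in\Pi$.

\begin{lemma}\label{dense}
The big cell is dense if and only if the primitive vectors of each simple comodule form a line, whose weight determines the comodule.
\end{lemma}

\begin{proof}
Necessity is proved in \cite[Section 3]{br}. Conversely, $\ker\theta=(U^-U^+)^\perp$ is stable under $U^-$ on one side and under $U^+$ on the other. If it is nonzero, it contains a common eigenvector for these two actions. By the assumption and the Peter--Weyl decomposition, such an eigenvector is the diagonal coefficient of a primitive vector in a simple comodule, up to a scalar. Its counit is nonzero, a contradiction.
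\end{proof}

Suppose that the big cell is dense. The simple comodules are then denoted by $L(\lambda)$, where $\lambda\in\Lambda_+$ is the weight of the primitive line. The weight $\lambda$ has multiplicity one, and every other weight has the form $\gamma^{-1}\lambda$ with $\gamma$ a product of simple roots. In particular, primitive vectors in comodules are killed by all positive root vectors.

\begin{lemma}\label{full}
Suppose that the big cell is dense.
\begin{enumerate}
\item $L(\lambda)$ is generated by one weight vector under the $E_\alpha$, $\alpha\in\Pi$.
\item A graded map between comodules that commutes with the $E_\alpha$, $\alpha\in\Pi$, is colinear.
\item A graded subspace of a comodule that is stable under all root vectors is a subcomodule.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{dual}, the primitive vectors of $V^*$ form the dual of $V/\sum_{\alpha\in\Pi}E_\alpha V$, which gives (1). A map $V\to V'$ as in (2) defines a primitive vector of weight $1$ in $V'\ot V^*$, and this vector lies in the trivial isotypic component. For (3), apply (2) to the orthogonal projection.
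\end{proof}

\subsection{Arboreal root systems}
For roots $\alpha,\beta$ we define the Cartan integer
\[
\langle\beta,\alpha^\vee\rangle=\sum_{\alpha'}c_{\alpha'}(\beta),
\]
where $\alpha'$ runs over the distinct conjugates of $\alpha$ by powers of $\beta$. It equals $c_\alpha(\beta)$ if the two roots commute.

\begin{definition}
The root system is \textbf{arboreal} if
\begin{enumerate}
\item[(a)] the centralizer of each nontrivial power of a root is torsion-free abelian;
\item[(b)] $\langle\beta,\alpha^\vee\rangle=0$ whenever the roots $\alpha$ and $\beta$ do not commute.
\end{enumerate}
\end{definition}

By (a), commutation is an equivalence relation on $\Phi$. We call its classes \textbf{flats}, and for a flat $\Psi$ we write $c_\Psi=(c_\alpha)_{\alpha\in\Psi}$. We will see in Section \ref{sec:tree} that the flats $\Psi$ with $c_\Psi(\lambda)\neq0$ lie along a geodesic of a tree. So they come in a natural order $\Psi_1,\dots,\Psi_k$, which depends only on $\lambda$ and the root system.

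\begin{theorem}\label{main}
Let $H$ be a compact Hopf algebra with a regular torus. Assume that the big cell is dense and that the root system is arboreal.
\begin{enumerate}
\item $\Lambda_+$ is the set of dominant weights, and it meets each $W$-orbit exactly once.
\item The character map is a ring isomorphism $K(H)\to\Z[\Lambda]^W$.
\item Let $\lambda$ be dominant, with flats $\Psi_1,\dots,\Psi_k$. Join $\alpha,\beta\in\Pi\cap\Psi_i$ when $c_\alpha(\beta)\ne0$, and let $J_i$ be the union of the components containing some $\alpha$ with $c_\alpha(\lambda)\neq0$. Then $(c_\alpha(\beta))_{\alpha,\beta\in J_i}$ is a Cartan matrix of finite type, and
\[
\mathrm{ch}\,L(\lambda)=\mathrm{ch}_1\,\mathrm{ch}_2\cdots\mathrm{ch}_k\;\lambda .
\]
Here $\mathrm{ch}_i\in\Z[\gen{J_i}]$ is the Weyl character of highest weight $(c_\alpha(\lambda))_{\alpha\in J_i}$, divided by its highest term.
\end{enumerate}
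\end{theorem}

\section{Proof of Theorem \ref{roots}}

\begin{lemma}\label{basic}
Let $E\in\g_\alpha$. Then $\alpha\cdot E=f(\alpha)E$. If $h(\alpha)=0$, then $E$ factors through $p$; in particular $E=0$ unless $\alpha=1$.
\end{lemma}

\begin{proof}
Apply $E$ to $v\ot\varphi$, with $v\in V_\lambda$ and $\varphi\in(V_{\alpha\lambda})^*$, and then apply the first map of \eqref{pivot}. By \eqref{dual} we get $0=f(\alpha\lambda)\varphi(Ev)-f(\lambda)\varphi((\alpha\cdot E)v)$, which is the first claim. By \eqref{leib}, the common kernel of $p$ and all $g\cdot E$ is an ideal. If $h(\alpha)=0$, it contains the generators of $\ker p$.
\end{proof}

Fix $\alpha\in\Phi$ and a nonzero $E\in\g_\alpha$. Put $F=E^*$ and $q=q_\alpha$, so that $\alpha\cdot E=qE$ and $\alpha\cdot F=qF$. When $D=EF-qFE$ is applied to a tensor product, the cross terms cancel. Thus $D\in\g_1$, and by Lemma \ref{basic} it acts on weight $\lambda$ by a scalar $d(\lambda)$. Since $\alpha\cdot D=q^2D$, we have
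\begin{equation}\label{drec}
d(\alpha\mu)=d(\alpha)+q^{-2}d(\mu).
\end{equation}

The operators $E,F$ are nilpotent, because $h(\alpha)\neq0$. So each comodule is an orthogonal sum of \emph{strings}, with bases $v,Fv,\dots,F^nv$, where $v$ has some weight $\mu$ and $Ev=0$. The identity $EF^{n+1}v=0$ reads $\sum_{j=0}^nq^{-j}d(\alpha^{-j}\mu)=0$. Together with \eqref{drec} it gives
\[
d(\alpha^{-j}\mu)=\kappa\,[n-2j]_\alpha,\qquad\text{where }\kappa=\kappa(E)=d(\alpha)/[2]_\alpha .
\]
Some string has $n\geq1$, and there $d(\mu)\|v\|^2=\|Fv\|^2$, so $\kappa>0$. Hence $d=\kappa[c]_\alpha$ for a function $c:\Lambda\to\Z$ with $c(1)=0$ and $c(\alpha\mu)=c(\mu)+2$, and every string is symmetric about $c=0$. We record a consequence.

\begin{lemma}\label{vanish}
Let $X$ be an operator on a comodule which raises $c$ by a positive amount. If $XF=aFX$ with $a\neq0$, then $X=0$.
\end{lemma}

\begin{proof}
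If $v$ is the top of a string, with $c=n$, then $F^{n+1}Xv=0$. But $F^{n+1}$ is injective on the weight spaces with $c>n$. So $X$ kills $v$, and hence the whole string.
\end{proof}

For fixed $\lambda$, the number $d(\lambda)/\kappa$ depends continuously on $E\neq0$ in any finite-dimensional subspace of $\g_\alpha$, and it takes countably many values. Hence $c$ does not depend on $E$, and we call it $c_\alpha$. By polarization, $XF-qFX=\kappa(X,E)[c_\alpha]_\alpha$ for $X\in\g_\alpha$, where $\kappa(\cdot,\cdot)$ is an inner product on $\g_\alpha$. If $X$ is orthogonal to $E$, then $X=0$ by Lemma \ref{vanish}. This proves (1), with $E_\alpha$ normalized by $\kappa=1$.

Now \eqref{leib} for $D$ reads
\[
[c_\alpha(\lambda\mu)]_\alpha=[c_\alpha(\lambda)]_\alpha+\kappa(\lambda^{-1}\cdot E_\alpha)\,[c_{\alpha^\lambda}(\mu)]_\alpha .
\]
Taking $\mu=\alpha^\lambda$, we find
\begin{equation}\label{norm}
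\kappa(\lambda^{-1}\cdot E_\alpha)=q_\alpha^{-c_\alpha(\lambda)} .
\end{equation}
The cocycle identity follows, because $[m+n]_\alpha=[m]_\alpha+q_\alpha^{-m}[n]_\alpha$. The symmetry of strings gives $c_{\alpha^{-1}}=-c_\alpha$ and the $W$-invariance of characters. Finally, let $\lambda$ be a weight of $V$. Then the finite set of weights of $V$ contains $W\lambda$, and it contains $\alpha\lambda$ or $\alpha^{-1}\lambda$ whenever $c_\alpha(\lambda)\neq0$. This completes the proof of Theorem \ref{roots}. \qed

\medskip

We will need to know that multiplicities detect the reflections. Let $m(\mu)$ be the family $(\dim V_\mu)_V$, indexed by all comodules.

\begin{lemma}\label{separate}
We have $m(\alpha^n\mu)=m(\mu)$ if and only if $n=0$ or $n=-c_\alpha(\mu)$.
\end{lemma}

\begin{proof}
Along $\gen\alpha\mu$, multiplicities are nonincreasing functions of $|c_\alpha|$. So it suffices to show that each $\mu$ with $c_\alpha(\mu)\geq0$ is the top weight of a string in some comodule. Take a string $S\subset V$ containing the weight $\mu$, of dimension $r+1$. By \eqref{leib} and \eqref{dual}, the subspace $S\ot S^*\ot S$ of $V\ot V^*\ot V$ is stable under $E_\alpha$ and $F_\alpha$. Its weights lie in $\gen\alpha\mu$, and by the Clebsch--Gordan rule for characters it contains strings of all dimensions $r+1,r-1,\dots$. One of them has top weight $\mu$.
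\end{proof}

\begin{rem}
The cocycle $c:\Lambda\to\ell^2(\Phi)$ is unbounded on the powers of any root. So if $\Lambda$ has Kazhdan's property (T), there are no roots. If in addition the big cell is dense, then $H=\C\Lambda$.
\end{rem}

\section{The tree of an arboreal root system}\label{sec:tree}

In Sections 4--6 the root system is arboreal. We begin with commuting roots.

\begin{lemma}\label{bary}
Let $J$ be a subset of a flat. The reflections $s_\alpha$ with $\alpha\in J$ act linearly on $\gen J\ot\R$, and every orbit of the group they generate is finite, with barycenter $0$. The map $(c_\alpha)_{\alpha\in J}$ is injective on $\gen J$. For $\alpha,\beta\in J$, we have $c_\alpha(\beta)=0$ if and only if $c_\beta(\alpha)=0$.
\end{lemma}

\begin{proof}
The $c_\alpha$ are homomorphisms on the torsion-free abelian group $\gen J$. The barycenter of the orbit of a vector depends linearly on the vector, and it vanishes for $\alpha\in J$ because $s_\alpha(\alpha)=\alpha^{-1}$. In particular there are no nonzero fixed vectors, which gives the injectivity. If exactly one of $c_\alpha(\beta)$, $c_\beta(\alpha)$ were zero, then $s_\alpha s_\beta$ would have an infinite orbit.
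\end{proof}

Now let $\alpha,\beta$ be noncommuting roots. By (a), the conjugates of $\alpha$ by powers of $\beta$ are pairwise distinct. By (b) and Theorem \ref{roots}(2), there is an integer $\rho_\alpha(\beta)$ such that, for each $x\in\Lambda$,
\begin{equation}\label{rho}
c_\alpha(\beta^nx)=\rho_\alpha(\beta)\qquad\text{for }|n|\gg0.
\end{equation}

\begin{proposition}\label{transverse}
For every $x\in\Lambda$, we have $c_\alpha(x)=\rho_\alpha(\beta)$ or $c_\beta(x)=\rho_\beta(\alpha)$.
\end{proposition}

\begin{proof}
Put $m(x,z)=m(x^{-1}z)$, and $s_{\gamma,j}(x)=\gamma^js_\gamma(x)$ for $\gamma\in\Phi$. The fixed set of $s_{\gamma,j}$ is $\{c_\gamma=j\}$. Since $s_\gamma(x)^{-1}s_\gamma(z)=s_{\gamma^x}(x^{-1}z)$, all $s_{\gamma,j}$ preserve $m(\cdot,\cdot)$. Let $s=s_{\alpha,\rho_\alpha(\beta)}$, and let $Y=\{c_\alpha\neq\rho_\alpha(\beta)\}$ be the set of elements that it moves.

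We first show that $s$ preserves $c_\beta$. By Lemma \ref{separate}, for $n\neq n'$ we have $m(x,\beta^n)=m(x,\beta^{n'})$ exactly when $n+n'=c_\beta(x)$. As $s$ fixes $\beta^n$ for $|n|\gg0$, it follows that $c_\beta(sx)=c_\beta(x)$.

Let $x\in Y$ and $j=c_\beta(x)$. Again by Lemma \ref{separate},
\[
Y=\{z\mid m(z,x)\neq m(z,sx)\}.
\]
The reflection $s_{\beta,j}$ fixes both $x$ and $sx$, so it preserves $Y$. If $c_\beta$ took two values $j\neq j'$ on $Y$, then $Y$ would be stable under $s_{\beta,j}s_{\beta,j'}$, which is left multiplication by $\beta^{j-j'}$. This contradicts \eqref{rho}. So $c_\beta$ is constant on $Y$. Its value is $\rho_\beta(\alpha)$, because $\alpha^n\in Y$ for $n\gg0$.
\end{proof}

Suppose that $\beta,\beta'$ lie in the same flat. We can choose $x\in\gen{\beta,\beta'}$ with $c_\beta(x)\neq\rho_\beta(\alpha)$ and $c_{\beta'}(x)\neq\rho_{\beta'}(\alpha)$. Then $\rho_\alpha(\beta)=c_\alpha(x)=\rho_\alpha(\beta')$. For distinct flats $\Psi,\Theta$ we may therefore put $\rho_\Psi(\Theta)=(\rho_\alpha(\beta))_{\alpha\in\Psi}$, with any $\beta\in\Theta$.

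A \textbf{point} is a finitely supported family of integers $y=(y_\alpha)_{\alpha\in\Phi}$, with $y_{\alpha^{-1}}=-y_\alpha$, such that
\[
y_\Psi=\rho_\Psi(\Theta)\quad\text{or}\quad y_\Theta=\rho_\Theta(\Psi)\qquad\text{for all flats }\Psi\neq\Theta .
\]
The group $\Lambda$ acts on flats by conjugation, written $g\Psi$. It acts on points by $(gy)_\alpha=c_\alpha(g)+y_{\alpha^g}$, since $\rho_\alpha(\beta)=c_\alpha(g)+\rho_{\alpha^g}(\beta^g)$. By Proposition \ref{transverse}, $0$ is a point, and $\lambda0=(c_\alpha(\lambda))_\alpha$. Let $\mathcal T$ be the bipartite graph in which a point $y$ is joined to a flat $\Psi$ if $y_\Theta=\rho_\Theta(\Psi)$ for all $\Theta\neq\Psi$. The group $\Lambda$ acts on $\mathcal T$.

\begin{proposition}\label{tree}
The graph $\mathcal T$ is a tree. The flats on the geodesic $[y,y']$ are those with $y_\Psi\neq y'_\Psi$. The group $\gen\Psi$ acts freely on the neighbours of $\Psi$.
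\end{proposition}

\begin{proof}
Two distinct neighbours of $\Psi$ differ in the $\Psi$-coordinates and in no others. This excludes cycles and gives the second assertion. The third follows from Lemma \ref{bary}. It remains to join two points $y\neq y'$ by a path. Every flat will then lie on such a path, from $0$ to some $\alpha0$.

Write $\Theta<\Psi$ if $\Theta\neq\Psi$ and $y_\Theta\neq\rho_\Theta(\Psi)$. This relation is antisymmetric, since $y$ is a point. To see that it is transitive, let $\Xi<\Theta<\Psi$ and put $z=\beta^n0$, with $\beta\in\Psi$ and $n\gg0$. Then $z_\Theta=\rho_\Theta(\Psi)\neq y_\Theta=\rho_\Theta(\Xi)$. Hence $\rho_\Xi(\Psi)=z_\Xi=\rho_\Xi(\Theta)\neq y_\Xi$.

Let $\mathcal D$ be the finite set of flats at which $y$ and $y'$ differ. If $\Theta<\Psi\in\mathcal D$, then $y'_\Psi\neq y_\Psi=\rho_\Psi(\Theta)$, so $y'_\Theta=\rho_\Theta(\Psi)\neq y_\Theta$ and $\Theta\in\mathcal D$. A minimal element $\Psi$ of $\mathcal D$ is therefore adjacent to $y$. Replacing $y_\Psi$ by $y'_\Psi$ gives another neighbour of $\Psi$, and we conclude by induction on $|\mathcal D|$.
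\end{proof}

We write $\ell(y,y')$ for the number of flats on $[y,y']$. Note that $y_\Psi$ can be read at the neighbour of $\Psi$ closest to $y$.

The next relation replaces the vanishing of a commutator. Let $\gamma_0,\gamma_1$ be noncommuting roots, and let $X_0\in\g_{\gamma_0}$ and $X_1\in\g_{\gamma_1}$. Define $\gamma_n$ and $X_n$ for all $n\in\Z$ by
\[
\gamma_{n+1}=\gamma_n\gamma_{n-1}\gamma_n^{-1},\qquad X_{n+1}=\gamma_n\cdot X_{n-1},
\]
and let $\Theta_n$ be the flat of $\gamma_n$.

\begin{lemma}\label{hurwitz}
The flats $\Theta_n$ lie in this order on a geodesic line. On every comodule,
\begin{equation}\label{Z}
\sum_{n\in\Z}(-1)^nX_{n+1}X_n=0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Theta_{n+1}=\gamma_n\Theta_{n-1}$, and $\gamma_n$ moves every neighbour of $\Theta_n$. This gives the first claim. In particular the $\gamma_n$ are distinct, so the sum is finite on each comodule.

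Let $v$ have weight $\lambda$, and put $X'_n=\lambda^{-1}\cdot X_n$. The cross terms of $X_{n+1}X_n$ on $v\ot w$ are $X_nv\ot X'_{n-1}w+X_{n+1}v\ot X'_nw$. They cancel in the alternating sum, which is therefore a root vector of degree $\gamma_1\gamma_0=\gamma_{n+1}\gamma_n$. This element maps $\Theta_n$ to $\Theta_{n+2}$, so it fixes no vertex of $\mathcal T$. Hence it is neither $1$ nor a root.
\end{proof}

\section{Factorization of simple comodules}

In Sections 5 and 6 we also assume that the big cell is dense.

\subsection{Modules}
The tensor factors that we are looking for need not be comodules, so we enlarge the category. A \textbf{$\bb$-module} is a finite-dimensional $\Lambda$-graded space on which $\g_\alpha$ acts, by operators of degree $\alpha$, for each positive root $\alpha$. No relation is imposed. Tensor products and duals are defined by \eqref{leib} and \eqref{dual}. This gives a rigid tensor category, in which the maps \eqref{pivot} are morphisms because $\alpha\cdot E_\alpha=f(\alpha)E_\alpha$. We write $\C_g$ for the line of weight $g$. By \eqref{leib} and induction,
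\begin{equation}\label{generate}
\text{if a weight vector $v$ generates $A$, then $v\ot N$ generates $A\ot N$.}
\end{equation}

Let $y,y'$ be points. A \textbf{module of type $(y,y')$} is a $\bb$-module $A$ on which the negative root spaces also act, in such a way that \eqref{Z} holds and
\[
E_\alpha F_\alpha-q_\alpha F_\alpha E_\alpha=[(ay')_\alpha]_\alpha-[y_\alpha]_\alpha\quad\text{on }A_a .
\]
Comodules have type $(0,0)$, and $\C_g$ has type $(gy,y)$. The left sides of both relations obey the rule \eqref{leib}. Using \eqref{norm}, we see that types $(y,y')$ and $(y',y'')$ tensor to type $(y,y'')$, and that the dual of type $(y,y')$ has type $(y',y)$.

Up to a constant, the right side above is $[n]_\alpha$ with $n=(ay')_\alpha-y_\alpha$. After multiplying $F_\alpha$ by $q_\alpha^{n/2}$ and a constant, \S\ref{DJ} shows that $A$ is a direct sum of $\alpha$-strings, symmetric about $n=0$. A graded map commuting with $E_\alpha$ preserves the bottom vectors of strings, so it commutes with $F_\alpha$. Thus
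\begin{equation}\label{auto}
\text{a $\bb$-morphism between modules of the same type commutes with all root vectors.}
\end{equation}
Let $\mathcal C$ be the class of modules isomorphic to comodules. By Lemma \ref{full}, it is closed under submodules.

\subsection{Weights}
Fix a point $y$, and let
\[
0=y_0,\ \Psi_1,\ y_1,\ \dots,\ \Psi_k,\ y_k=y
\]
be the geodesic $[0,y]$. Thus $(y_{i-1})_{\Psi_i}=0$ and $(y_i)_{\Psi_i}=y_{\Psi_i}$.

An \emph{ordered product} is an expression $a=\delta_1\cdots\delta_k$ with $\delta_i\in\gen{\Psi_i}$. It defines a walk from $0$ to $ay$, through the flats $\Psi_i^a=\delta_1\cdots\delta_{i-1}\Psi_i$ and the points $\delta_1\cdots\delta_iy_i$. Consecutive flats of this walk are distinct. We call the $i$-th step \emph{trivial} if $\delta_iy_i=y_{i-1}$. We call the product \emph{regular} if its first $k-1$ steps are nontrivial; the walk is then a geodesic from $0$ as far as $\Psi_k^a$. Multiplying $a$ on the left by a root in $\Psi_i^a$ amounts to multiplying $\delta_i$ by the corresponding root in $\Psi_i$.

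\begin{lemma}\label{unique}
A regular ordered product is equal to no other ordered product.
\end{lemma}

\begin{proof}
Let $a=\delta_1\cdots\delta_k=\delta'_1\cdots\delta'_k$, with the first product regular and $k\geq2$. The geodesic $[0,ay]$ begins with $0,\Psi_1,\delta_1y_1$ and contains at least $k-2$ further flats. So the second walk visits $\Psi_1$ for the last time at its first or second step, and the second is impossible. Thus $\delta'_1y_1=\delta_1y_1$, and $\delta'_1=\delta_1$ by Proposition \ref{tree}. Now cancel $\delta_1$ and repeat the argument starting from $y_1$.
\end{proof}

\begin{lemma}\label{weights}
Let $A\neq0$ have type $(0,y)$. Assume that for each weight $a\neq1$ there is a positive root $\alpha$ such that $\alpha a$ is a weight. Then $y_\alpha\geq0$ for all $\alpha>0$, and the following hold.
\begin{enumerate}
\item The weights of $A$ are the elements obtained from $1$ by moves $a\mapsto\alpha^{-j}a$, with $\alpha>0$ and $0<j\leq(ay)_\alpha$. These moves do not increase $\ell(0,ay)$. Each weight is an ordered product with all $h(\delta_i)\leq0$.
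\item Let a weight $a=\delta_1\cdots\delta_k$ be a regular product, and let $\beta$ be a root such that $\beta a$ is a weight. Then $\beta\in\Psi_i^a$ for some $i$. If $\beta>0$ and $i<k$, then $\delta_i\neq1$.
\end{enumerate}
The same statements hold with $h$ replaced by $-h$.
\end{lemma}

\begin{proof}
The weight of maximal height is $1$, so $y_\alpha\geq0$ for $\alpha>0$. Any other weight $a$ is obtained by one move from the highest weight in some coset $\gen\alpha a$. Conversely, moves stay within strings. If $(ay)_\alpha\neq0$, then the flat of $\alpha$ lies on $[0,ay]$, and hence on every walk from $0$ to $ay$. So a move turns such a walk into one of the same length, and turns an ordered product into an ordered product by lowering one factor. This proves (1).

For (2), write $b=\beta a$ as an ordered product. One of $(ay)_\beta$ and $(by)_\beta$ is nonzero, so $\beta$ lies in some $\Psi_i^a$ or $\Psi_i^b$. In the second case, changing the $i$-th factor of $b$ gives an expression for $a$, and $\Psi_i^b=\Psi_i^a$ by Lemma \ref{unique}.

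Finally, suppose that $\beta>0$, $i<k$ and $\delta_i=1$. Then $b$ is obtained by replacing $\delta_i$ with a positive root $\beta_0$. This product is regular, since $(\beta_0y_i)_{\beta_0}=2+y_{\beta_0}>0$. As $h(\beta_0)>0$, this contradicts (1) and Lemma \ref{unique}.
\end{proof}

\subsection{The top and bottom faces}
We call a module $A$ of type $(0,y)$ \textbf{standard} if the vectors killed by all positive root vectors form a line of weight $1$, and if $A$ is generated as a $\bb$-module by one weight vector. We denote the weight of this generator by $b$. It is the only weight of minimal height, and it has multiplicity one. Lemma \ref{weights} applies to $A$, and it applies with $-h$ to $A\ot\C_{b^{-1}}$.

Let $A$ be standard, with $k\geq1$. For $g\in\Lambda$, define a $\bb$-module
\[
M(g)=\bigoplus_{\delta\in\gen{\Psi_k}}A_{g\delta},
\]
in which $A_{g\delta}$ is given weight $\delta$. For positive $\gamma\in\Psi_k$, the element $E_\gamma$ acts as $g\cdot E_\gamma$ does on $A$. The other root vectors act by zero. Put $M=M(1)$. With the negative roots of $\Psi_k$ acting as on $A$, it is a module of type $(y_{k-1},y_k)$.

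\begin{lemma}\label{faces}
The space $M$ is a $\bb$-submodule of $A$. The weight $b$ is an ordered product $\delta_1\cdots\delta_k$ with no trivial step. For $g=\delta_1\cdots\delta_{k-1}$, there is a surjective $\bb$-morphism $A\to\C_g\ot M$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{weights}(2). We prove the others in three steps.

\emph{Step 1: the lowest weight.} Let $O_i\subset\gen{\Psi_i}$ be the orbit of $1$ under the affine reflections $\delta\mapsto\alpha^{-(\delta y)_\alpha}\delta$, $\alpha\in\Psi_i$. An ordered product with all $\delta_i\in O_i$ has no trivial step. It is a weight, as one sees by applying reflections in $\Psi_k$, then in $\Psi_{k-1}$, and so on.

Lemma \ref{weights}(1), used for both $h$ and $-h$, gives $\ell(0,by)=k$. So along a sequence of moves from $1$ to $b$, all the walks are geodesics. Each move then changes one $\delta_i$ within the segment joining it to one of its reflections, so $\delta_i$ stays in the convex hull of $O_i$. The minimum of $h$ on this hull is attained on $O_i$. Since $b$ is the only weight of minimal height, we get $b=\delta_1\cdots\delta_k$ with $\delta_i\in O_i$.

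The last flat of $[0,by]$ is $g\Psi_k$. By Lemma \ref{weights}(2) for $A\ot\C_{b^{-1}}$ and $-h$, no positive root leads from a weight outside $g\gen{\Psi_k}$ to a weight inside it. So the projection $A\to\C_g\ot M(g)$ is a $\bb$-morphism. It remains to show that $M(g)\simeq M$.

\emph{Step 2: a commutation relation.} Let $i<k$. Let $g'=\delta'_i\cdots\delta'_{k-1}$, with $\delta'_l\in\gen{\Psi_l}$, have no trivial step. Let $\alpha\in\Psi_i$ be a root of either sign, and let $X\in\g_\alpha$. We claim that $X:M(g')\to M(\alpha g')$ is a $\bb$-morphism.

Take $X_0=g'\cdot E_\gamma$, with $\gamma\in\Psi_k$ positive, and $X_1=X$ in \eqref{Z}. For $w$ of weight $a=g'\delta$ we must prove $X_1X_0w=X_2X_1w$. It suffices to show that $X_nw=0$ for $n\neq0,1$.

If $X_nw\neq0$, then $\Theta_n$ lies on the geodesic from $0$ to $\Theta_0=\Psi_k^a$, by Lemma \ref{weights}(2). This geodesic contains $\Theta_1=\Psi_i$ and ends at $\Theta_0$, so $n<0$ is impossible by Lemma \ref{hurwitz}. If $n\geq2$, then $\Theta_2=\Psi_l$ for some $l<i$, and $\gamma_2$ is positive. The case $n=2$ contradicts the last assertion of Lemma \ref{weights}(2). If $n\geq3$, then the neighbours of $\Theta_2$ towards $\Theta_1$ and towards $\Theta_3=\gamma_2\Theta_1$ are $y_l$ and $y_{l-1}$ respectively. Thus $y_{l-1}=\gamma_2y_l$, which gives $0=2+y_{\gamma_2}$, a contradiction. This proves the claim.

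\emph{Step 3: reflections.} In the situation of Step 2, suppose that $(\delta'_iy)_\alpha=-n<0$ and $X\neq0$. Then $(ay)_\alpha=-n$ for all $a\in g'\gen{\Psi_k}$, and $\alpha^jg'$ has no trivial step unless $2j=n$. If $n$ is odd, then $X^n:M(g')\to M(\alpha^ng')$ is an isomorphism. If $n$ is even, then
\[
X^{n/2}:M(g')\to M(\alpha^{n/2}g')\quad\text{and}\quad(X^*)^{n/2}:M(\alpha^ng')\to M(\alpha^{n/2}g')
\]
are $\bb$-morphisms by Step 2. The string decomposition shows that they are injective and have the same image. In both cases $M(g')\simeq M(\alpha^ng')$. We pass from $1$ to $g$ by such reflections, first in $\Psi_{k-1}$, then in $\Psi_{k-2}$, and so on.
\end{proof}

\subsection{Splitting off the last factor}

\begin{proposition}\label{peel}
Let $A$ be standard of type $(0,y)$, with $k\geq1$, and suppose that $A\ot A^*\in\mathcal C$. Then $A\simeq A'\ot M$, where $A'$ is standard of type $(0,y_{k-1})$ and $A'\ot A'^*\in\mathcal C$.
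\end{proposition}

\begin{proof}
Let $g$ be as in Lemma \ref{faces}, and put $\nu=g^{-1}$. That lemma shows that $M$ is generated by its weight space of weight $\delta_k$, which is a line. It also gives injective $\bb$-morphisms
\[
\C_\nu\to M\ot M^*\ot\C_\nu\to A\ot M^*\ot\C_\nu\to A\ot A^* .
\]
So $A\ot A^*$ contains a primitive vector of weight $\nu$. Choose a colinear map $A\ot A^*\to L(\nu)$ that does not kill it. We obtain a $\bb$-morphism
\[
\phi:A\ot M^*\to L(\nu)\ot\C_g
\]
which is nonzero on $M\ot M^*$. Let $A'$ be its image. The vectors of $A'$ killed by all positive root vectors form the line $A'_1$.

We claim that
\begin{equation}\label{gap}
A'\text{ has no weight in }\gen{\Psi_k}\smallsetminus\{1\}\text{ and none in }g\gen{\Psi_k}\smallsetminus\{g\}.
\end{equation}
Indeed, by Lemma \ref{weights}(1), each weight $\mu$ of $L(\nu)$ satisfies
\[
\ell(0,\mu0)\leq\ell(0,\nu0)\leq\ell(g0,gy_{k-1})+\ell(gy_{k-1},0)=2k-2 .
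\]
The geodesics from $0$ and from $\nu0$ to $\Psi_k$ both cross $k-1$ other flats and arrive through $y_{k-1}$. An element $\epsilon\neq1$ of $\gen{\Psi_k}$ moves $y_{k-1}$. Hence $\ell(0,\epsilon\nu0)=\ell(\nu0,\epsilon\nu0)=2k-1$. So neither $\epsilon\nu$ nor $g\epsilon\nu$ is a weight of $L(\nu)$, which is \eqref{gap}.

Let $v\in A_b$ be a generator. By \eqref{generate}, $A'$ is generated by $\phi(v\ot M^*)$. The weights of $v\ot M^*$ lie in $g\gen{\Psi_k}$, and $g$ occurs once. By \eqref{gap}, $A'$ is therefore generated by a single vector $v'$ of weight $g$, and $(g\cdot E_\gamma)v'=0$ for all positive $\gamma\in\Psi_k$.

By \eqref{pivot}, $\phi$ corresponds to a $\bb$-morphism $\psi:A\to A'\ot M$. We have $\psi(v)=v'\ot w$, where $w$ generates $M$. Applying the operators $g\cdot E_\gamma$, we see that the image of $\psi$ contains $v'\ot M$. So $\psi$ is surjective by \eqref{generate}.

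By \eqref{gap}, $\psi$ restricts to a nonzero $\bb$-morphism $M\to A'_1\ot M\simeq M$. This is a scalar, since $M$ is generated by a weight space of dimension one. Thus $\psi$ is nonzero on the line $A_1$. Every nonzero $\bb$-submodule of $A$ contains this line, so $\psi$ is injective.

Now $A'$ is isomorphic to the image of the $\bb$-endomorphism of $A\ot M^*\simeq A'\ot M\ot M^*$ given by $M\ot M^*\to\C\to M\ot M^*$. By \eqref{auto}, this image is a module of type $(0,y_{k-1})$, and $\psi$ is an isomorphism of modules. Finally, $A'\ot A'^*$ is a submodule of $A'\ot M\ot M^*\ot A'^*\simeq A\ot A^*$, so it lies in $\mathcal C$.
\end{proof}

\begin{corollary}\label{factor}
Let $\lambda\in\Lambda_+$ and $y=\lambda0$. Then
\[
L(\lambda)\simeq M_1\ot\cdots\ot M_k\ot\C_\lambda ,
\]
where $M_i$ has type $(y_{i-1},y_i)$ and weights in $\gen{\Psi_i}$, and its primitive vectors form a line of weight $1$. Put $P_i=M_1\ot\cdots\ot M_i$ and $N_{i,n}=(M_i\ot M_i^*)^{\ot n}$. Then for all $n,n_1,\dots,n_k\geq0$, the modules
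\[
P_{i-1}\ot N_{i,n}\ot P_{i-1}^*\qquad\text{and}\qquad T=(N_{1,n_1}\ot M_1)\ot\cdots\ot(N_{k,n_k}\ot M_k)\ot\C_\lambda
\]
lie in $\mathcal C$.
\end{corollary}

\begin{proof}
The module $L(\lambda)\ot\C_{\lambda^{-1}}$ is standard by Lemma \ref{full}. Apply Proposition \ref{peel} $k$ times. What remains is standard of type $(0,0)$, so it is $\C$ by Lemma \ref{weights}. A tensor product of primitive vectors is primitive, so $M_i$ has only one primitive line.

We also have $P_i\ot P_i^*\in\mathcal C$. If $P_i\ot Q\in\mathcal C$, then $P_i\ot M_i^*\ot M_i\ot Q$ lies in $\mathcal C$, because it embeds in $P_i\ot P_i^*\ot P_i\ot Q$ by \eqref{pivot}. Iterating this gives both families; for $T$ we take $i=k,k-1,\dots,1$ in turn.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The Drinfeld--Jimbo relations}
We keep the notation of Corollary \ref{factor}. Fix $i$, and write $\Psi=\Psi_i$, $M=M_i$ and $N_n=N_{i,n}$. For $\alpha\in\Psi$ and $\delta\in\gen\Psi$, define $\chi_\alpha(\delta)$ by $\delta\cdot E_\alpha=\chi_\alpha(\delta)E_\alpha$. By Lemma \ref{basic} and \eqref{norm},
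\begin{equation}\label{chi}
\chi_\alpha(\alpha)=q_\alpha,\qquad|\chi_\alpha(\delta)|^2=q_\alpha^{c_\alpha(\delta)} .
\end{equation}

\begin{lemma}\label{EF}
If $\xi\in N_n$ is a primitive weight vector and $\alpha\neq\beta$ lie in $\Pi\cap\Psi$, then $E_\alpha F_\beta\xi=0$.
\end{lemma}

\begin{proof}
Let $u$ and $u'$ be vectors of maximal height in $P_{i-1}$ and $P_{i-1}^*$. Their weights are $1$ and $\nu$, with $\nu$ as in the proof of Proposition \ref{peel} for $A=P_i$. We saw there that the geodesic from $\nu0$ to $\Psi$ arrives through $y_{i-1}$, so $(\nu0)_\Psi=(y_{i-1})_\Psi=0$. Hence $u$ and $u'$ are killed by the negative root vectors of $\Psi$, as well as by all positive root vectors.

It therefore suffices to prove the assertion for $u\ot\xi\ot u'$, which is a primitive vector in a comodule, of some weight $\eta$. If $\alpha\beta^{-1}\eta$ were a weight of $L(\eta)$, then $\beta\alpha^{-1}$ would be a nonempty product of positive roots. This is impossible, since $\beta$ is simple.
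\end{proof}

\begin{proposition}\label{local}
The matrix $(c_\alpha(\beta))_{\alpha,\beta\in J_i}$ is a Cartan matrix of finite type, and the simple roots outside $J_i$ act on $M$ by zero. After rescaling $E_\alpha$ and $F_\alpha$ $(\alpha\in J_i)$ on weight spaces, all $N_n\ot M$ are modules as in \S\ref{DJ}, and $M$ is the simple one of highest weight $(c_\alpha(\lambda))_{\alpha\in J_i}$.
\end{proposition}

\begin{proof}
Let $J$ be the set of $\alpha\in\Pi\cap\Psi$ such that $c_\alpha$ is positive on the weight of some primitive vector of some $N_n$. These roots act nontrivially on $M$, so $J$ is finite. Taking tensor products, we find a primitive $v\in N_n$ whose weight $\eta$ has $c_\alpha(\eta)>0$ for all $\alpha\in J$. For each $\alpha\in J$ there is $t\neq0$ such that
\[
\xi_\alpha=F_\alpha v\ot v-t\,v\ot F_\alpha v
\]
is killed by $E_\alpha$. By Lemma \ref{EF}, $\xi_\alpha$ is primitive. Its weight is $\alpha^{-1}\eta^2$.

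Put $J'=(\Pi\cap\Psi)\smallsetminus J$. For $\beta\in J'$ and $\alpha\in J$ we have $c_\beta(\eta)=c_\beta(\alpha^{-1}\eta^2)=0$. So $c_\beta(\alpha)=0$, and $c_\alpha(\beta)=0$ by Lemma \ref{bary}. Considering a product of primitive vectors in $M\ot M^*$, we also get $c_\beta(\lambda)=0$.

Each weight of $M$ has the form $\delta\delta'$, where $\delta\in\gen J$ and $\delta'$ is a product of inverses of roots in $J'$. This decomposition is unique, since $\gen J\cap\gen{J'}=1$ by Lemma \ref{bary}. The reflections of $J'$ preserve the set of weights, fix $\delta$ and act linearly on $\delta'$. So the orbit of $\delta'$ has barycenter $0$ and consists of elements of height $\leq0$. This forces $\delta'=1$. Thus the roots of $J'$ act on $M$ by zero.

Now let $\alpha\neq\beta$ lie in $J$, and put $D=E_\alpha F_\beta-\chi_\alpha(\beta)F_\beta E_\alpha$. For $x$ of weight $\mu$, \eqref{leib} gives
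\[
D(x\ot x')=Dx\ot x'+x\ot(\mu^{-1}\cdot D)x'+r\,E_\alpha x\ot(\mu^{-1}\cdot F_\beta)x',\qquad r=1-\chi_\alpha(\beta)/\overline{\chi_\beta(\alpha)},
\]
where $\mu^{-1}$ acts on each factor of $D$. By Lemma \ref{EF}, $Dv=0$ and $D\xi_\alpha=0$. Hence, for some nonzero constants $t_1,t_2$,
\[
0=DF_\alpha v\ot v+t_1\,v\ot DF_\alpha v+t_2r\,v\ot F_\beta v .
\]
Comparing the weights of the first factors gives $DF_\alpha v=0$. As $F_\beta v\neq0$, we get $r=0$, that is,
\begin{equation}\label{symm}
\chi_\alpha(\beta)=\overline{\chi_\beta(\alpha)} .
\end{equation}

So $D$ is a root vector of degree $\alpha\beta^{-1}$. This is not a root, since $\alpha$ and $\beta$ are simple. Hence $D=0$ on comodules. By the embedding used in Lemma \ref{EF}, $D=0$ on $M\ot M^*$. It follows that $D=0$ on $M$, on $M^*$ and on their tensor products.

Lemma \ref{vanish} now gives $c_\beta(\alpha)\leq0$. The reflections of $J$ generate a finite group on $\gen J\ot\R$. For an invariant inner product, the elements of $J$ make pairwise non-acute angles, and they lie in the half-space $h>0$. So they are linearly independent, and their Cartan matrix is of finite type. By \eqref{chi} and \eqref{symm}, $q_\alpha^{c_\alpha(\beta)}=q_\beta^{c_\beta(\alpha)}$.

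By the same two formulas, there is an alternating bicharacter $\sigma$ on $\gen J$ with $\sigma(\alpha,\beta)^2=\chi_\alpha(\beta)/|\chi_\alpha(\beta)|$. On vectors of weight $\delta$ in $N_n\ot M$, put
\[
e_\alpha=\sigma(\alpha,\delta)E_\alpha,\qquad f_\alpha=\sigma(\alpha,\delta)^{-1}q_\alpha^{((\delta y)_\alpha-1)/2}F_\alpha .
\]
These operators satisfy the relations of \S\ref{DJ}. The module $M$ is simple, because it has only one primitive line. Every root of $J$ acts nontrivially on $M$, so its highest weight is nonzero on every component of $J$. Hence $J=J_i$.
\end{proof}

Part (3) of Theorem \ref{main} follows from Corollary \ref{factor} and Proposition \ref{local}.

\subsection{Dominant weights}
Elements of $\Lambda_+$ are dominant by Lemma \ref{weights}. Conversely, let $\mu$ be dominant. Among the $\lambda\in\Lambda_+$ such that $\mu$ is a weight of $L(\lambda)$, choose one with $k=\ell(0,\lambda0)$ minimal. Write $\mu=\delta_1\cdots\delta_k\lambda$, with $\delta_i$ a weight of $M_i$. By Proposition \ref{local} and \S\ref{DJ}, if $(\delta_iy_i)_\alpha\geq0$ for all $\alpha\in J_i$, then some $N_{i,n_i}\ot M_i$ contains a primitive vector $u_i\neq0$ of weight $\delta_i$.

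Suppose that the $i$-th step of $\delta_1\cdots\delta_k$ is trivial. Then $(\delta_iy_i)_{\Psi_i}=0$, so $u_i$ exists. Form $T\in\mathcal C$ as in Corollary \ref{factor}, with $n_l=0$ for $l\neq i$. Tensoring $u_i$ with the primitive vectors of the other factors gives a primitive vector of $T$. So $u_i$ is killed by all positive root vectors. It is also killed by the negative ones, since $\delta_iy_i=y_{i-1}$. Thus
\[
M_1\ot\cdots\ot M_{i-1}\ot\C u_i\ot M_{i+1}\ot\cdots\ot M_k\ot\C_\lambda
\]
is a submodule of $T$, and hence a comodule. It has $\mu$ as a weight, and all its weights $\eta$ satisfy $\ell(0,\eta0)<k$. This contradicts the minimality of $k$.

So no step is trivial, and the walk of $\delta_1\cdots\delta_k$ is the geodesic $[0,\mu0]$. For $\alpha\in J_i$ and $g=\delta_1\cdots\delta_{i-1}$ we get
\[
(\delta_iy_i)_\alpha=c_{g\alpha g^{-1}}(\mu)\geq0 .
\]
Therefore all the $u_i$ exist. Their tensor product gives a primitive vector of weight $\mu$ in $T$, and so $\mu\in\Lambda_+$.

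An element of maximal height in a $W$-orbit is dominant. If $\lambda,\mu\in\Lambda_+$ lie in the same orbit, then each is a weight of the simple comodule attached to the other. So they have the same height, and $\lambda=\mu$. This proves (1).

The characters $\mathrm{ch}\,L(\lambda)$ are $W$-invariant, and they are linearly independent by triangularity. If $\mu\neq\lambda$ is a dominant weight of $L(\lambda)$, then by Lemma \ref{weights}(1) the weights of $L(\mu)$ form a proper subset of those of $L(\lambda)$. By induction on the number of weights, every orbit sum is an integral combination of characters. This proves (2), and completes the proof of Theorem \ref{main}. \qed

\section{Examples and free products}

\subsection{First examples}
A group algebra has no roots, and satisfies the hypotheses of Theorem \ref{main}.

So does $\mathcal O(G_q)$, for $G$ a compact connected Lie group and $q>0$. We take the usual torus and an injective height that is positive on the classical simple roots. The algebra is generated by the coefficients of highest and lowest weight vectors \cite{kos}, so the torus is regular. Suitably normalized Chevalley generators satisfy $\Delta E=E\ot1+K\ot E$, so they are root vectors. If $\beta$ is any positive root, then $c_\beta(\lambda)>0$ for some highest weight $\lambda$, so $\beta$ is a product of classical simple roots. Hence $\Pi$ is the classical set of simple roots, and the big cell is dense by Lemma \ref{dense}.

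We will also use $\mathcal O(\mathrm{SU}_\mu(2))$ for all real $\mu\neq0$. Its weight group is $\gen t$, its roots are $t^{\pm2}$, and $t$ acts on $\g_{t^2}$ by $\mu$ (or $\mu^{-1}$, depending on conventions). Its simple comodules $V_n$ are single strings, so the big cell is dense.

\subsection{Free products}
Bichon and Riche left open whether free products preserve dense big cells \cite[Section 5]{br}. In our setting they do.

\begin{proposition}\label{free}
Let $H$ be the free product of compact Hopf algebras $H_j$ with regular tori $\C\Lambda_j$. Then the free product $\Lambda$ of the $\Lambda_j$ defines a regular torus of $H$, whose roots are the conjugates of the roots of the factors. If all the big cells are dense, then so is that of $H$. If all the root systems are arboreal, then so is that of $H$.
\end{proposition}

\begin{proof}
Regularity is clear. Formula \eqref{leib} says that $x\mapsto((g\cdot E)(x))_g$ is a derivation from $H$ to a bimodule of functions on $\Lambda$, and a derivation of a free product can be prescribed freely on the factors. So a root vector of $H_j$ extends to $H$: we set $g\cdot E=0$ on $H_j$ for $g\notin\Lambda_j$, and on the other factors for all $g$. Conversely, a nonzero root vector of $H$ has a translate that is nonzero on some $H_j$, where it restricts to a root vector. This describes the roots.

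If $\alpha$ is not a root of $H_j$, then $c_\alpha$ vanishes on $\Lambda_j$. Moreover, the centralizer of a nontrivial element of $\Lambda_j$ lies in $\Lambda_j$. So conditions (a) and (b) pass to $H$. The retractions $\Lambda\to\Lambda_j$ show that the simple roots of the factors remain simple.

Now suppose that the big cells of the factors are dense. The simple comodules of $H$ are the products $V=V_1\ot\cdots\ot V_n$ of nontrivial simple comodules of the factors, with adjacent terms coming from different factors \cite{wa}. The lowest weight $g_l$ of $V_l$ is not $1$. Let $v$ be the lowest weight vector of $V_1\ot\cdots\ot V_{n-1}$, of weight $g=g_1\cdots g_{n-1}$. Let $E$ be a simple root vector of the factor containing $V_n$. Then $g_l\cdots g_{n-1}\cdot E$ vanishes on $V_l$ for $l<n$, since $g_l\cdots g_{n-1}$ is a reduced word ending in another factor. So $(g\cdot E)(v\ot w)=v\ot Ew$.

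By \eqref{generate} and induction, $V$ is generated by one vector under the simple root vectors. Hence $V^*$ has a unique primitive line. The weights of these lines are distinct reduced words, so Lemma \ref{dense} applies.
\end{proof}

\subsection{Universal cosovereign Hopf algebras}
Let $F$ be a positive diagonal matrix of size $n\geq2$. The Hopf algebra $H(F)$ of \cite[Section 7]{br} is compact, with unitary fundamental matrix $u$. Setting $u_{ij}=0$ for $i\neq j$ gives the algebra of the free group on $g_1,\dots,g_n$. This is a regular torus for any height with $h(g_1)>\cdots>h(g_n)$. By \eqref{leib} and \eqref{dual}, a nonzero root vector has a translate that is nonzero on $u$. So every root is conjugate to some $g_ig_j^{-1}$.

For $n=2$ we get $H(q)$. It embeds in $\mathcal O(\mathrm{SU}_q(2))*\C\gen z$, with $g_1\mapsto zt$ and $g_2\mapsto zt^{-1}$ \cite{bi}. Root vectors of the free product restrict to root vectors of $H(q)$ or to zero. By Proposition \ref{free} it follows that $g_1g_2^{-1}$ is a root, that the root system is arboreal, and that the big cell is dense.

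For general $n$, the quotients $H(F)\to H(q)*\C\mathbb F_{n-2}$ show that all $g_ig_j^{-1}$ with $i\neq j$ are roots. The cocycle identity then shows that $c_\alpha(\lambda)$ is the signed number of edges shared by $[1,\lambda]$ and the axis of $\alpha$ in the Cayley tree. So the dominant weights form the free monoid on $g_1$ and $g_n^{-1}$.

For $n=2$, Theorem \ref{main} thus recovers the description of $\Lambda_+$ in \cite[Theorem 7.1]{br}, for $q>0$. For $n\geq3$, different axes share edges, and (b) fails. The dominant weights nevertheless match Banica's labelling of the simple comodules by $\mathbb N*\mathbb N$ \cite{ba}.

\section{Isomorphism and embedding theorems}

Put $\mathfrak n=\bigoplus_{\alpha\in\Pi}\g_\alpha$, a graded $\Lambda$-module. Let $\mathcal P$ be the tensor category of finite-dimensional $\Lambda$-graded spaces with a graded action of the space $\mathfrak n$, the tensor product being given by \eqref{leib}. By Lemma \ref{full}, the comodules form a full tensor subcategory of $\mathcal P$.

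\begin{theorem}
A Hopf algebra satisfying the hypotheses of Theorem \ref{main} is determined up to isomorphism by $(\Lambda,h,\Phi,c)$ and the graded $\Lambda$-module $\mathfrak n$.
\end{theorem}

\begin{proof}
These data determine $\mathcal P$, the tree, the characters $\chi_\alpha$ and, by Theorem \ref{main}, the set $\Lambda_+$. By Proposition \ref{local}, they determine each $M_i$ as an object of $\mathcal P$. Indeed, rescaling the $E_\alpha$ does not change its isomorphism class, because $J_i$ is linearly independent. So they determine the subcategory of comodules with its forgetful functor, and hence $H$ by Tannaka reconstruction.
\end{proof}

\begin{theorem}\label{embed}
Let $H$ be a compact Hopf algebra with a regular torus whose weight group is free. Assume that the big cell is dense and that $\langle\beta,\alpha^\vee\rangle=0$ for noncommuting roots. Then $H$ is isomorphic to a Hopf subalgebra of a free product of algebras $\mathcal O(\mathrm{SU}_\mu(2))$, $\mu\in\R^\times$, and the algebra of a free group.
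\end{theorem}

\begin{proof}
The root system is arboreal. Each flat $\Psi$ lies in a maximal cyclic subgroup $\gen z$, with $h(z)>0$, and this subgroup is the stabilizer of $\Psi$. Since $c_\Psi(z)\neq0$, the group $\Lambda$ acts freely on the edges of $\mathcal T$.

Every element of $\Lambda$ is a weight $\delta_1\cdots\delta_k\lambda$ of some $L(\lambda)$. So $\Psi$ is conjugate to a flat $\Psi_i$ of some $\lambda\in\Lambda_+$. By Proposition \ref{local}, it contains exactly one simple root $\alpha$. For $\gamma\in\Psi_i$, the affine function $\delta\mapsto(\delta y_i)_\gamma$ vanishes at the midpoint of the string $M_i$. Summing along walks, we get $c_\gamma=\frac12c_\gamma(\alpha)c_\alpha$ on $\Lambda$ for all $\gamma\in\Psi$.

Since $c_\alpha(\alpha)=2$, either $\alpha=z$ or $\alpha=z^2$. As $\alpha$ acts on $\g_\alpha$ by $q_\alpha>0$, the element $z$ acts by $\mu^{c_\alpha(z)}$ for some real $\mu\neq0$. For each conjugacy class of flats, take a copy of $\mathcal O(\mathrm{SU}_\mu(2))$ whose torus generator $t_\Psi$ acts by $\mu$ on the positive root space. Let $\Gamma$ be the free product of $\Lambda$ and a free group with one generator for each $\Lambda$-orbit of edges. Let $H'$ be the free product of $\C\Gamma$ and all these copies. Its big cell is dense by Proposition \ref{free}. We write $\Lambda'$, $\mathfrak n'$ and $\mathcal P'$ for the objects attached to it.

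As $\Lambda$ acts freely on edges, we can choose distinct elements $w_e\in\Gamma$, indexed by the edges $e$, with $w_{\lambda e}=\lambda w_e$. For neighbours $y,y'$ of a flat $\Psi$ with simple root $\alpha$, put
\[
\tau(y,y')=w_{(y,\Psi)}\;t_\Psi^{\,y'_\alpha-y_\alpha}\;w_{(y',\Psi)}^{-1}\in\Lambda' .
\]
Multiplying along paths in $\mathcal T$ extends $\tau$ to all pairs of points. It satisfies $\tau(y,y')\tau(y',y'')=\tau(y,y'')$ and $\tau(\lambda y,\lambda y')=\lambda\tau(y,y')\lambda^{-1}$. Hence $\iota(\lambda)=\tau(0,\lambda0)\lambda$ defines a homomorphism $\Lambda\to\Lambda'$. It is injective: we have $\iota(\lambda)=\lambda$ if $\lambda0=0$, and otherwise the geodesic $[0,\lambda0]$ gives a reduced word for $\iota(\lambda)$.

For a neighbour $y$ of $\Psi$ and $w=\tau(0,y)w_{(y,\Psi)}$, we have
\[
\iota(z)=w\,t_\Psi^{c_\alpha(z)}w^{-1},\qquad\iota(\alpha)=w\,t_\Psi^2\,w^{-1}.
\]
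So $\iota(\alpha)$ is a simple root of $H'$, and $z$ acts on its root space by the same scalar as on $\g_\alpha$. This gives a $\Lambda$-equivariant graded embedding $\mathfrak n\to\mathfrak n'$. Letting the other root spaces act by zero, we obtain a fully faithful tensor functor $\mathcal P\to\mathcal P'$.

Now let $\lambda\in\Lambda_+$. The factor $M_i$ of $L(\lambda)$ is a single string, of some dimension $n_i+1$. Its image in $\mathcal P'$ is
\[
\C_{w_i}\ot V_{n_i}\ot\C_{t_{\Psi_i}^{-n_i}w_i^{-1}},\qquad\text{where }w_i=\tau(0,y_{i-1})w_{(y_{i-1},\Psi_i)} .
\]
The elements $w_1$, $t_{\Psi_i}^{-n_i}w_i^{-1}w_{i+1}$ and $t_{\Psi_k}^{-n_k}w_k^{-1}\iota(\lambda)$ all lie in $\Gamma$. So the image of $L(\lambda)$ is a tensor product of $H'$-comodules. By Lemma \ref{full}, we have obtained a fully faithful tensor functor from $H$-comodules to $H'$-comodules which preserves the underlying vector spaces. It comes from a Hopf algebra map $H\to H'$, and this map is injective because non-isomorphic simple comodules go to non-isomorphic simple comodules.
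\end{proof}

\begin{thebibliography}{99}
\bibitem{ahs} N. Andruskiewitsch, I. Heckenberger, H.-J. Schneider, \emph{The Nichols algebra of a semisimple Yetter--Drinfeld module}, Amer. J. Math. 132 (2010).
\bibitem{as} N. Andruskiewitsch, H.-J. Schneider, \emph{A characterization of quantum groups}, J. Reine Angew. Math. 577 (2004).
\bibitem{ba} T. Banica, \emph{Le groupe quantique compact libre $\mathrm U(n)$}, Comm. Math. Phys. 190 (1997).
\bibitem{bp} T. Banica, I. Patri, \emph{Maximal torus theory for compact quantum groups}, arXiv:1603.06272.
\bibitem{bbf} M. Bestvina, K. Bromberg, K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES 122 (2015).
\bibitem{bi} J. Bichon, \emph{Co-representation theory of universal co-sovereign Hopf algebras}, J. Lond. Math. Soc. 75 (2007).
\bibitem{br} J. Bichon, S. Riche, \emph{Hopf algebras having a dense big cell}, Trans. Amer. Math. Soc. 368 (2016), 515--538.
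\bibitem{chi} A. Chirvasitu, \emph{Grothendieck rings of universal quantum groups}, J. Algebra 349 (2012).
\bibitem{ffs} U. Franz, A. Freslon, A. Skalski, \emph{Connectedness and Gaussian parts for compact quantum groups}, arXiv:2203.08030.
\bibitem{jan} J. C. Jantzen, \emph{Lectures on quantum groups}, Amer. Math. Soc., 1996.
\bibitem{ks} A. Klimyk, K. Schm\"udgen, \emph{Quantum groups and their representations}, Springer, 1997.
\bibitem{kos} L. Korogodski, Y. Soibelman, \emph{Algebras of functions on quantum groups, Part I}, Amer. Math. Soc., 1998.
\bibitem{la} R. Laugwitz, \emph{Pointed Hopf algebras with triangular decomposition}, arXiv:1504.06456.
\bibitem{pw} B. Parshall, J. Wang, \emph{Quantum linear groups}, Mem. Amer. Math. Soc. 89 (1991).
\bibitem{rv} T. Raedschelders, M. Van den Bergh, \emph{The representation theory of non-commutative $\mathcal O(\mathrm{GL}_2)$}, J. Noncommut. Geom. 11 (2017), 845--885.
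\bibitem{ro} M. Rosso, \emph{Quantum groups and quantum shuffles}, Invent. Math. 133 (1998).
\bibitem{wa} S. Wang, \emph{Free products of compact quantum groups}, Comm. Math. Phys. 167 (1995).
\end{thebibliography}

\end{document}
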